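\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{span}

\title[Dimension-free dilation factors]{Unimodular triangulations of dilated polytopes:\\ factors that do not depend on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
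\subjclass[2020]{Primary 52B20; Secondary 90C10, 13F65}

\begin{document}

\begin{abstract}
By a theorem of Knudsen, Mumford and Waterman, some multiple $cP$ of any lattice polytope $P$ has a regular unimodular triangulation. In general, the factor $c$ has to grow with the dimension.

We show that for $P=\{x\ge 0: Ax=b\}$ the factor can be chosen as a function of the largest $\ell_1$-norm of a circuit of $A$ alone. It then depends neither on the dimension nor on the volume of $P$. The result covers the polytopes of $n$-fold and tree-fold integer programming, for which a bounded dilate was only known to have the integer decomposition property.

We also obtain dimension-free factors for strictly $\Delta$-modular systems, and the factor two for all bimodular systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polytope cut out by a totally unimodular system with integral right-hand side has a regular unimodular triangulation, however large its dimension. An arbitrary lattice polytope may acquire one only after dilation, and there are $d$-dimensional examples in which the factor must be at least $d-1$. Integer programming studies several classes of matrices between these two extremes, each described by parameters that stay fixed while the number of variables grows. Do these parameters also control the dilation factor? In this paper we answer this question positively for three of the classes.

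The remainder of this section fixes terminology, explains the interest of the question and reviews earlier work. It ends with the cases that we cannot decide.

Section~\ref{sec:methods} contains two constructions. The first triangulates a product of arbitrarily many polytopes in such a way that a given linear map varies by a bounded amount on every simplex. The second starts from a triangulation of this kind and imposes a bounded number of equations and congruences, at the price of a bounded dilation.

Section~\ref{sec:examples} treats systems that are close to being totally unimodular. These are linked flow problems, strictly $\Delta$-modular systems and bimodular systems.

In Section~\ref{sec:main} we alternate the two constructions and arrive at our main result.

\begin{maintheorem}
For every $k$ there is a positive integer $c(k)$ with the following property. Let $A\in\Z^{m\times n}$ be a matrix all of whose circuits have $\ell_1$-norm at most $k$. Let $l,u\in\Z^n$ and $b\in A\Z^n$, and put
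\[
P=\{x\in\R^n \ :\ Ax=b,\ l\le x\le u\}.
\]
Then $c(k)P$ has a regular unimodular triangulation.

In particular, this holds for every lattice polytope of the form $\{x\ge0: Ax=b\}$.
\end{maintheorem}

\subsection{Which objects?}

Polytopes are considered together with a lattice $\Lambda$, which is $\Z^n$ unless we say otherwise. They need not be full-dimensional, and statements about the empty polytope are regarded as true. A \emph{lattice polytope} has its vertices in $\Lambda$. A lattice simplex is \emph{unimodular} if each point of $\Lambda$ in its affine hull is an integer affine combination of its vertices.

The \emph{cells} of a subdivision are its maximal members. We call a subdivision \emph{regular} when there is a convex piecewise linear function having the cells as its domains of linearity. A triangulation into unimodular simplices is called \emph{unimodular}. Both properties pass to faces. When we say that $cP$ has a regular unimodular triangulation, it is part of the claim that $cP$ is a lattice polytope.

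A \emph{circuit} of an integer matrix $A$ is a primitive integer vector of minimal nonempty support in $\ker A$. The edges of the polytope in Theorem~\ref{thm:main} are parallel to circuits. We say that $A$ has \emph{dual treedepth} at most $d$ if its rows can be made the nodes of a rooted forest so that
\begin{itemize}
\item every path from a root to a leaf has at most $d$ nodes, and
\item the support of every nonzero column is contained in such a path.
\end{itemize}
The standard example is an \emph{$n$-fold matrix}. It consists of any number of diagonal blocks with $s$ rows each, together with $r$ linking rows, and has dual treedepth at most $r+s$. Iterating this construction gives the \emph{tree-fold} matrices.

An integer $m\times n$ matrix of rank $n$ is \emph{$\Delta$-modular} if its $n\times n$ minors have absolute value at most $\Delta$. It is \emph{strictly $\Delta$-modular} if they lie in $\{0,\pm\Delta\}$, and \emph{bimodular} if it is $2$-modular.

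\subsection{Who needs them?}

\subsubsection{Integer programming}
A lattice polytope $Q$ has the \emph{integer decomposition property} (IDP) if, for all positive integers $t$, each lattice point of $tQ$ is a sum of $t$ lattice points of $Q$. Ligthart~\cite{Lig} used the IDP of a bounded dilate to prove that value functions of separable convex integer programs are periodically convex. This is an ingredient in the fixed-parameter algorithm for $4$-block programs of Kouteck\'y, Lassota and Ligthart~\cite{KLL}.

A unimodular triangulation says considerably more. The $t$ summands can be taken from the vertices of a single simplex, so at most $\dim Q+1$ distinct ones occur. This is the \emph{integer Carath\'eodory property}. Moreover, their multiplicities are a continuous piecewise linear function of the point being decomposed.

\subsubsection{Commutative algebra and statistics}
A regular unimodular triangulation of $Q$ provides a squarefree initial ideal for the toric ideal of $Q$ \cite[Chapter~8]{Stu}. Among the polytopes covered by our results are the sets of nonnegative $p\times q\times N$ tables with given line sums. For fixed $p$ and $q$, the Markov and Graver bases of these tables stabilize as $N$ grows~\cite{SS}. Corollary~\ref{cor:tables} is a statement of the same kind for the dilation factor.

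\subsection{What was known?}

The existence of a suitable dilation factor goes back to Knudsen, Mumford and Waterman~\cite[Chapter~III]{KKMS}. Haase, Paffenholz, Piechnik and Santos~\cite{HPPS} gave an explicit one, doubly exponential in dimension and volume. Liu~\cite{Liu} showed that every sufficiently large dilate has a unimodular triangulation, with a threshold depending on the polytope. For the weaker property of being covered by unimodular simplices, every factor $c\ge 2\dim P$ works~\cite{Cov}. None of these results gives a factor that stays bounded in a family of growing dimension.

Families that need no dilation include totally unimodular systems \cite[Section~2.1]{HPPS} and, by Backman and Liu~\cite{BL}, integral generalized permutohedra.

The work closest to ours is that of Ligthart \cite[Corollaries 13 and~15]{Lig}. For matrices with bounded entries and bounded dual or primal treedepth, he proves that a bounded dilation yields the IDP. For bimodular systems, the basic structural fact is due to Veselov and Chirkov~\cite{VC}, and the integer Carath\'eodory property of bimodular cones is proved in~\cite{AHHKO}.

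\subsection{What do we add?}

Theorem~\ref{thm:treedepth} replaces the IDP by a regular unimodular triangulation in the dual treedepth case of Ligthart's result. The IDP does not in general imply even a unimodular cover~\cite{BG}, so a different argument is required. Theorem~\ref{thm:main} is the version that depends only on the kernel of the matrix.

The main new step is Proposition~\ref{prop:product}, which identifies the edges of an iterated triangulation of a product with runs of the greedy vector balancing algorithm. Together with Proposition~\ref{prop:cut}, it lets us apply the Knudsen--Mumford--Waterman theorem only to auxiliary polytopes that do not depend on the number of variables.

As far as we know, Theorems~\ref{thm:linked}, \ref{thm:strict} and~\ref{thm:bimodular} are new as well. The circuits of the systems considered there can be arbitrarily long.

\subsection{What remains?}

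We do not treat bounded \emph{primal} treedepth, which is the transposed notion.

\begin{question}
Is there a dimension-free factor for matrices with bounded entries and bounded primal treedepth?
\end{question}

Among $\Delta$-modular systems we settle only the strict and the bimodular case.

\begin{question}
Is there, for each $\Delta\ge3$, a factor $c$ that works for all polytopes $\{x:Ax\le b\}$ with $A$ a $\Delta$-modular matrix and $b$ integral?
\end{question}

This may be hard. Such a factor, applied to $\{x: 0\le Ax\le \mathbf 1\}$, gives $\|Ah\|_\infty\le c$ for every element $h$ of the Hilbert basis of the cone $\{x:Ax\ge0\}$. We know of no such dimension-free bound. Compare the proximity conjecture of Paat, Weismantel and Weltge~\cite{PWW}.

Finally, our constants are computable but enormous, and we do not know the true growth of $c(k)$. Nor do we know whether the factor two in Theorem~\ref{thm:bimodular} is needed when $P$ is already a lattice polytope.

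\section{Methods}\label{sec:methods}

\subsection{Standard tools}

We use the following theorem as a black box.

\begin{theorem}[Knudsen, Mumford, Waterman {\cite[Chapter~III]{KKMS}}; see also {\cite[Section~4]{HPPS}}]\label{thm:KMW}
For every lattice polytope $Q$ there is a positive integer $c$ such that $cQ$ has a regular unimodular triangulation.
\end{theorem}

To \emph{pull} a vertex $v$ of a subdivision means to replace each cell containing $v$ by the pyramids with apex $v$ over those of its facets that miss $v$. This operation commutes with restriction to faces. A lattice polytope is \emph{compressed} if it has lattice width one in the direction of each of its facets. The next four facts can be found in \cite[Sections 2.1--2.3]{HPPS}.

\begin{proposition}\label{prop:tools}\hfill
\begin{enumerate}
\item\label{it:pull} Pulling preserves regularity, and pulling all vertices produces a triangulation. This triangulation is unimodular if all cells of the original subdivision are compressed.
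\item\label{it:dice} Let $a_1,\dots,a_m$ be integral affine functions on $\R^n$ whose linear parts form a matrix of rank $n$ with all $n\times n$ minors in $\{0,\pm1\}$. Let $R$ be a polytope defined by integer bounds on the $a_i$. Then the hyperplanes $a_i(x)\in\Z$ subdivide $R$ into compressed lattice polytopes. This subdivision is regular, and it is induced by the weights $\sum_i a_i(x)^2$ on the lattice points of $R$.
\item\label{it:two} Every full-dimensional simplex spanned by vertices of a product of two unimodular simplices is unimodular.
\item\label{it:chimney} Suppose that $Q$ has a regular unimodular triangulation and that $\varphi$ is an integral affine function, nonnegative on $Q$. Then the \emph{chimney} $\{(y,t): y\in Q,\ 0\le t\le\varphi(y)\}$ has a regular unimodular triangulation.
\end{enumerate}
\end{proposition}

Regularity will always be checked by means of the following well-known perturbation argument (compare \cite[Lemma~2.3.16]{DLRS}).

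\begin{lemma}\label{lem:patch}
Let $\cS$ be a regular subdivision of a polytope $P$. Let $g\colon P\to\R$ be continuous, and convex and piecewise linear on each cell. Then the domains of linearity of $g$ within the cells of $\cS$ are the cells of a regular subdivision of $P$.
\end{lemma}

\begin{proof}
Let $f$ be a convex function inducing $\cS$, and consider $f+\varepsilon g$ for small $\varepsilon>0$. Take two of the domains that meet in codimension one. If they lie in the same cell of $\cS$, then $f+\varepsilon g$ bends strictly convexly between them because $g$ does. If they lie in different cells, it does so because $f$ does and $\varepsilon$ is small. Restricting to generic segments shows that $f+\varepsilon g$ is convex. Since all bends are strict, it has the required domains of linearity.
\end{proof}

One source of such functions $g$ is a choice of weights on a finite subset of $P$ containing the vertices of $\cS$. On each cell, take the lower convex envelope of the weights of the points in that cell. These envelopes agree on common faces. We then say that we \emph{refine $\cS$ by the weights}.

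The quantity that we have to keep under control is the following.

\begin{definition}
Let $W$ be a linear map to $\R^r$ with $W(\Lambda)\subseteq\Z^r$. The \emph{$W$-range} of a lattice triangulation is the maximum of $\|W(u)-W(v)\|_\infty$ over all pairs $u,v$ of vertices of a common simplex.
\end{definition}

By convexity, the same bound holds for any two points of a common simplex.

\subsection{Greedy walks}

Let $V\subset\R^r$ be finite. A \emph{greedy walk} with steps in $V$ is a finite sequence $s_0,s_1,\dots$ of points in $\R^r$ such that
\[
v_j:=s_j-s_{j-1}\in V \qquad\text{and}\qquad \langle s_{j-1},v_j\rangle\le0 \qquad\text{for all } j\ge1 .
\]
Write $\|\cdot\|$ for the Euclidean norm and put $D=\max_{v\in V}\|v\|$. A step increases $\|s_j\|^2$ by at most $D^2$, which gives a bound of order $\sqrt j$ for $\|s_j\|$. In fact there is a bound independent of $j$. This is a result of Czerwi\'nski, Dadush, Ergen, Ghosh, Lasota and Orlikowski~\cite{Greedy}. We include a short proof of the qualitative form that we need.

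\begin{lemma}\label{lem:greedy}
For every finite $V\subset\R^r$, the set of points visited by greedy walks that start at $0$ and have steps in $V$ is bounded.
\end{lemma}

\begin{proof}
For $E\ge0$, an \emph{$E$-walk} is a greedy walk with steps in $V$, starting anywhere, in which $\|s_j\|^2\ge\|s_0\|^2-E$ for all $j$. Walks starting at $0$ are $0$-walks, and they lie in the span of their steps. So it suffices to prove the following claim, which we do by induction on $d$.

\smallskip
\emph{There is a constant $H_d(E)$ such that, if the steps of an $E$-walk span a subspace $U$ of dimension at most $d$, then the orthogonal projection of each $s_j$ to $U$ has norm at most $H_d(E)$.}
\smallskip

The component of $s_j$ orthogonal to $U$ is constant. Hence the claim implies
\begin{equation}\label{eq:walk}
\|s_j-s_0\|\le 2H_d(E)\qquad\text{and}\qquad \|s_j\|^2\le\|s_0\|^2+H_d(E)^2 .
\end{equation}
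For the same reason, the projection of the walk to $U$ is again an $E$-walk, and we may assume that the walk lies in $U$. The case $d=0$ is trivial. Let $\dim U=d\ge1$ and abbreviate $H=H_{d-1}(E)$.

We first bound the starting point. Let $t$ be the first index for which $v_1,\dots,v_t$ span $U$. The induction hypothesis, and with it~\eqref{eq:walk}, applies to $s_0,\dots,s_{t-1}$. For $1\le i\le t$ we get
\[
0\le-2\langle s_{i-1},v_i\rangle=\|s_{i-1}\|^2-\|s_i\|^2+\|v_i\|^2\le H^2+E+D^2 ,
\]
and therefore $|\langle s_0,v_i\rangle|\le\frac12(H^2+E+D^2)+2HD$. These $v_i$ span $U$, and $V$ has only finitely many subsets. So there is a constant $K(E)$ with
\begin{equation}\label{eq:start}
\|s_0\|\le K(E)
\end{equation}
for every $E$-walk that lies in the $d$-dimensional span of its steps.

Now consider an index $j$ with $\|s_j\|>K(0)$. Let $i$ be minimal such that all of $s_i,\dots,s_j$ have norm greater than $K(0)$. Then $\|s_i\|\le\max\{K(E),K(0)+D\}$. Choose $p\in[i,j]$ with $\|s_p\|$ minimal. The walk $s_p,\dots,s_j$ is a $0$-walk in $U$ whose starting point has norm greater than $K(0)$. By~\eqref{eq:start}, its steps do not span $U$. The induction hypothesis and~\eqref{eq:walk} now give
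\[
\|s_j\|^2\le\|s_p\|^2+H_{d-1}(0)^2\le\max\{K(E),K(0)+D\}^2+H_{d-1}(0)^2 .
\]
This proves the claim.
\end{proof}

\subsection{Products of bounded range}

\begin{proposition}\label{prop:product}
For all integers $r,\rho\ge0$ there is an integer $g(r,\rho)$ with the following property. For $j=1,\dots,N$, let $P_j\subset\R^{n_j}$ be a lattice polytope and $W_j\in\Z^{r\times n_j}$. Suppose that each $P_j$ has a regular unimodular triangulation of $W_j$-range at most $\rho$. Put $W(x_1,\dots,x_N)=\sum_jW_jx_j$.

Then $P_1\times\dots\times P_N$ has a regular unimodular triangulation of $W$-range at most $g(r,\rho)$.
\end{proposition}

\begin{proof}
Let $V=\Z^r\cap[-\rho,\rho]^r$, and let $S$ be the bounded set from Lemma~\ref{lem:greedy}. It contains $V$, and by definition
\begin{equation}\label{eq:closed}
s\in S,\quad v\in V,\quad\langle s,v\rangle\le0\qquad\Longrightarrow\qquad s+v\in S .
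\end{equation}
By induction on $N$, we construct a regular unimodular triangulation of the product in which $W(p)-W(p')\in S$ for any two vertices $p,p'$ of a common simplex. For $N=1$ the given triangulation will do.

Let $\T'$ be such a triangulation of $P_1\times\dots\times P_{N-1}$, for the map $W'=\sum_{j<N}W_jx_j$. Let $\T_N$ be the given triangulation of $P_N$. The products $\sigma\times\tau$, with $\sigma\in\T'$ and $\tau\in\T_N$, form a regular subdivision. Refine it by the weights
\[
\omega(u,v)=\langle W'u,\,W_Nv\rangle
\]
on its vertices, and then pull all vertices. The result is a regular triangulation by Lemma~\ref{lem:patch} and Proposition~\ref{prop:tools}(\ref{it:pull}). It is unimodular by Proposition~\ref{prop:tools}(\ref{it:two}).

Let $(u,v)$ and $(u',v')$ be vertices of a common simplex, contained in $\sigma\times\tau$. There is an affine function that agrees with $\omega$ at these two points and is at most $\omega$ at all vertices of $\sigma\times\tau$. The points $(u,v')$ and $(u',v)$ are among those vertices, and they have the same sum as $(u,v)$ and $(u',v')$. Hence
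\[
\omega(u,v)+\omega(u',v')\le\omega(u,v')+\omega(u',v),
\]
which is the inequality $\langle W'u-W'u',\,W_Nv-W_Nv'\rangle\le0$. The first argument lies in $S$ and the second in $V$. By~\eqref{eq:closed}, their sum $W(u,v)-W(u',v')$ lies in $S$.
\end{proof}

\begin{example}
Take $P_j=[0,1]$ and $W(x)=x_1+\dots+x_N$. The triangulation of the cube by the hyperplanes $x_i=x_j$ has $W$-range $N$. Here $S=\{-1,0,1\}$, so the proof produces a triangulation of $W$-range one. It refines the subdivision of the cube into hypersimplices.
\end{example}

It matters that the factors are added one at a time, since Proposition~\ref{prop:tools}(\ref{it:two}) fails for products of three simplices.

\subsection{Equations and congruences}

In the next statement $r=0$ and the trivial group are both allowed.

\begin{proposition}\label{prop:cut}
For all integers $r,\rho\ge0$ and every finite abelian group $G$ there is a positive integer $c=\gamma(r,\rho,G)$ with the following property. Let $W\in\Z^{r\times n}$, let $b\in\Z^r$, and let $\pi\colon\Z^n\to G$ be a homomorphism. Let $P\subset\R^n$ have a regular unimodular triangulation $\T$ of $W$-range at most $\rho$, and put
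\[
P_b=\{x\in P: Wx=b\}.
\]
Then $cP_b$ has a regular triangulation that is unimodular for the lattice $\ker\pi$. Each of its simplices is contained in $c\sigma$ for some $\sigma\in\T$.
\end{proposition}

\begin{proof}
The idea is to color the vertices of $\T$ with boundedly many colors, and to apply Theorem~\ref{thm:KMW} in the space that records the total barycentric weight of each color.

Let $C=(\Z^r\cap[-\rho,\rho]^r)\times G$ be the set of colors. Define a rational polytope and a lattice in $\R^C$ by
\begin{align*}
Q&=\Bigl\{y\in\R^C_{\ge0}\ :\ \sum_{(w,\alpha)\in C}y_{w,\alpha}=1,\ \sum_{(w,\alpha)\in C}y_{w,\alpha}\,w=0\Bigr\},\\
\Gamma&=\Bigl\{y\in\Z^C\ :\ \sum_{(w,\alpha)\in C}y_{w,\alpha}\,\alpha=0\text{ in }G\Bigr\}.
\end{align*}
Some multiple of $Q$ has its vertices in $\Gamma$. By Theorem~\ref{thm:KMW}, there is a $c$ such that $cQ$ has a regular triangulation that is unimodular for $\Gamma$. This $c$ depends only on $r$, $\rho$ and $G$.

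Assume that $P_b$ is not empty. Let $U$ be the set of vertices $v$ of $\T$ with $\|Wv-b\|_\infty\le\rho$. By the bound on the range, a simplex of $\T$ that meets $P_b$ has all its vertices in $U$. Give $v\in U$ the color $(Wv-b,\pi(v))$. Let $\chi\colon\R^U\to\R^C$ be the map that adds up the coordinates of each color, and put
\[
\widetilde Q=\{\lambda\in\R^U_{\ge0}:\chi(\lambda)\in cQ\},\qquad
\widetilde\Gamma=\{\lambda\in\Z^U:\chi(\lambda)\in\Gamma\}.
\]

We claim that $\widetilde Q$ has a regular triangulation that is unimodular for $\widetilde\Gamma$. This holds for any finite colored set $U$, by induction on its size. If no color occurs twice, then $\widetilde Q$ is the face of $cQ$ on which the coordinates of the unused colors vanish. If $v$ and $v'$ have the same color, use $\lambda_v+\lambda_{v'}$ and $t=\lambda_v$ as coordinates. This presents $\widetilde Q$ as the chimney $0\le t\le\lambda_v+\lambda_{v'}$ over the corresponding polytope for $U\setminus\{v\}$, and $\widetilde\Gamma$ as the product of the corresponding lattice with $\Z$. So Proposition~\ref{prop:tools}(\ref{it:chimney}) applies. (In the terminology of \cite[Section~2.3.4]{HPPS}, $\widetilde Q$ is a semidirect product.) Let $h$ be a convex function on $\widetilde Q$ that induces the triangulation.

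Every $x\in cP_b$ can be written uniquely as $x=\sum_{v\in U}\lambda_v(x)\,v$, where the coefficients are nonnegative, add up to $c$, and are supported on a simplex of $\T$. The map $x\mapsto\lambda(x)$ is continuous. It takes values in $\widetilde Q$, because $\sum_v\lambda_v(x)(Wv-b)=Wx-cb=0$.

Let $\sigma\in\T$ meet $P_b$. The same coordinates define an affine bijection from $\aff(c\sigma)$ to the set of vectors that are supported on $\sigma$ and have sum $c$. It maps $c(\sigma\cap P_b)$ onto the face of $\widetilde Q$ on which $\lambda_v=0$ for all $v\notin\sigma$. Since $\sigma$ is unimodular, integer points correspond to integer points. For these we have $\pi(x)=\sum_v\lambda_v\pi(v)$, so points of $\ker\pi$ correspond to points of $\widetilde\Gamma$.

It follows that the continuous function $h\circ\lambda$ is convex and piecewise linear on $c(\sigma\cap P_b)$, and that its domains of linearity there are simplices, unimodular for $\ker\pi$. The polytopes $c(\sigma\cap P_b)$ form a regular subdivision of $cP_b$, as one sees by restricting a convex function that induces $c\T$. Lemma~\ref{lem:patch} finishes the proof.
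\end{proof}

\begin{example}
For $r=0$ and $G=\Z/2$, the polytope $2Q$ is a segment that is unimodular for $\Gamma$. So if $P$ has a regular unimodular triangulation, then $2P$ has one for every sublattice of index two.
\end{example}

\section{Examples}\label{sec:examples}

\subsection{Linked totally unimodular systems}

One application of each construction already gives a dimension-free statement.

\begin{theorem}\label{thm:linked}
For all $r$ and $\Delta$ there is a positive integer $c$ with the following property. Let $P_j=\{x:T_jx\le b_j\}$, for $j=1,\dots,N$, be polytopes with $T_j$ totally unimodular and $b_j$ integral. Let each $W_j$ be an integer matrix with $r$ rows, all of $\ell_1$-norm at most $\Delta$, and let $b\in\Z^r$. Then
\[
c\cdot\Bigl\{(x_1,\dots,x_N)\in P_1\times\dots\times P_N\ :\ \sum_jW_jx_j=b\Bigr\}
\]
has a regular unimodular triangulation.
\end{theorem}

\begin{proof}
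Appending an identity matrix to $T_j$ keeps it totally unimodular. By parts (\ref{it:dice}) and~(\ref{it:pull}) of Proposition~\ref{prop:tools}, $P_j$ has a regular unimodular triangulation in which every coordinate varies by at most one on each simplex. Its $W_j$-range is at most $\Delta$. Now apply Proposition~\ref{prop:product}, and then Proposition~\ref{prop:cut} with $\rho=g(r,\Delta)$ and the trivial group.
\end{proof}

Linking inequalities are covered too, since their slack variables can be added as further one-dimensional factors. For instance, consider bounded multicommodity flow polytopes with integral data in which at most $r$ arcs have a joint capacity. One factor, depending only on $r$, works for all networks and any number of commodities.

\subsection{Strictly \texorpdfstring{$\Delta$}{Delta}-modular systems}

These are totally unimodular systems with an additional congruence condition; see~\cite{NNSZ} for their role in integer programming.

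\begin{theorem}\label{thm:strict}
For every $\Delta$ there is a positive integer $c$ such that $cP$ has a regular unimodular triangulation whenever $P=\{x:Ax\le b\}$ is a polytope with $A$ strictly $\Delta$-modular and $b$ integral.
\end{theorem}

\begin{proof}
Let $B$ be a nonsingular $n\times n$ submatrix of $A$. The matrix $T=AB^{-1}$ contains an identity matrix and has all maximal minors in $\{0,\pm1\}$, so it is totally unimodular. The map $x\mapsto Bx$ takes $P$ to $R=\{z:Tz\le b\}$, and it takes $\Z^n$ to the sublattice $B\Z^n$ of index $\Delta$.

By Proposition~\ref{prop:tools}, $R$ has a regular triangulation that is unimodular for $\Z^n$. Every abelian group of order $\Delta$ embeds in $G=(\Z/\Delta)^\Delta$. Hence $B\Z^n$ is the kernel of a homomorphism $\Z^n\to G$, and Proposition~\ref{prop:cut} shows that $c=\gamma(0,0,G)$ works.
\end{proof}

\subsection{Bimodular systems}

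When minors of absolute value one and two both occur, there is no single sublattice to work with, and we argue differently.

\begin{theorem}\label{thm:bimodular}
Let $P=\{x:Ax\le b\}$ be a polytope with $A$ bimodular and $b$ integral. Then $2P$ has a regular unimodular triangulation.
\end{theorem}

The factor cannot be omitted, as $P$ may have half-integral vertices.

Let $a_1,\dots,a_m$ be the rows of $A$, and let $\D$ be the subdivision of $P$ by all hyperplanes $a_ix\in\Z$. It is regular, being induced by $\sum_i\varphi(a_ix)$, where $\varphi$ interpolates $t^2$ linearly between consecutive integers. Each face of $\D$ has the form
\[
F=\{x\ :\ a_ix=k_i\text{ for }i\in I,\quad k_i\le a_ix\le k_i+1\text{ for }i\notin I\}
\]
with integers $k_i$. Here $I$ is the set of rows that are constant and integral on $F$, so the equations define $\aff F$. By Cramer's rule, all vertices of $\D$ lie in $\frac12\Z^n$. We call a face $F$ \emph{odd} if $\aff F$ contains no integer point. Faces of odd faces are odd.

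Part~(1) of the next lemma is a form of the theorem of Veselov and Chirkov~\cite{VC}.

\begin{lemma}\label{lem:odd}
Let $F$ be a nonempty face of $\D$.
\begin{enumerate}
\item If $F$ is not odd, then it has an integral vertex.
\item If $F$ is odd, restrict the $a_i$ to the lattice of integer vectors parallel to $F$. All maximal minors of the resulting matrix lie in $\{0,\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v$ be a non-integral vertex of $F$, and let $J=\{i:a_iv\in\Z\}$. The lattice $L=\{a\in\Z^n:av\in\Z\}$ is a proper sublattice of $\Z^n$. Any $n$ independent rows indexed by $J$ lie in $L$ and generate a sublattice of index at most two in $\Z^n$. So they are a basis of $L$, and their determinant is $\pm2$. The dual lattice of $L$ is $L^*=\Z^n\cup(v+\Z^n)$.

Let $K$ be the cone generated by $F-v$. It is defined by rows indexed by $J$. Each extreme ray of $K$ is annihilated by $n-1$ independent such rows. We scale its generator $e$ so that one further row indexed by $J$ takes the value $\pm1$. Then $e\in L^*$, and Cramer's rule gives $|a_ie|\le1$ for all $i$.

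These generators span the lattice $L^*\cap\lin K$. To see this, take a complete flag $\{0\}=K_0\subset\dots\subset K_d=K$ of faces. For each $t\ge1$ choose a generator $e_t\in K_t\setminus K_{t-1}$ and a row $a_i$, with $i\in J$, that cuts out $K_{t-1}$ in $K_t$. Then $a_ie_t$ is a nonzero integer, hence $\pm1$. So each vector of $L^*\cap\lin K_t$ can be moved into $\lin K_{t-1}$ by subtracting an integer multiple of $e_t$.

By assumption there is an integer point $z\in\aff F$. The vector $z-v$ lies in $L^*\cap\lin K$ and is not integral. Thus some generator $e$ is not integral, and $v+e\in\Z^n$. We check that $v+e\in F$.
\begin{itemize}
\item For $i\in I$ we have $a_ie=0$.
\item For $i\in J\setminus I$, the value $a_iv$ is an endpoint of $[k_i,k_i+1]$. The increment $a_ie$ points into this interval and has absolute value at most one.
\item For $i\notin J$, the value $a_i(v+e)$ is an integer at distance at most one from $a_iv=k_i+\frac12$.
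\end{itemize}
At an integer point of $F$ every row is at one of its bounds, so $v+e$ is a vertex.

(2) Let $d=\dim F$. Choose $n-d$ independent rows indexed by $I$, and a basis of $\Z^n$ whose last $d$ vectors are parallel to $F$. Together with any $d$ further rows, the chosen rows form a block triangular matrix in this basis. Its determinant is $\delta\mu$, where $\mu$ is the minor in question and $\delta\ne0$ is the determinant of the block of the $n-d$ chosen rows. If $\delta=\pm1$, the equations of $\aff F$ would have an integer solution. So $|\delta|\ge2$ and $|\mu|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bimodular}]
Pull the integral vertices of $\D$, in any order, and call the resulting regular subdivision $\D'$. For a polytope $X\subset\R^n$, write $\Lambda(X)$ for the lattice of integer points in the linear span of $X\times\{1\}$.

We claim that every cell of $\D'$ has the form $X=\conv(\sigma\cup F)$, where $\sigma$ is a simplex with integral vertices, $F$ is an odd face of $\D$, and
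\begin{equation}\label{eq:split}
\Lambda(X)=\Bigl(\bigoplus_{v\text{ vertex of }\sigma}\Z\,(v,1)\Bigr)\oplus\Lambda(F).
\end{equation}
Either $\sigma$ or $F$ may be empty. We prove this for the cells into which an arbitrary face $E$ of $\D$ is divided, by induction on $\dim E$. An odd face is not divided at all. Otherwise $E$ has an integral vertex, by Lemma~\ref{lem:odd}(1). Let $v$ be the first one to be pulled. If $E=\{v\}$ there is nothing to show. In the remaining case, the cells in $E$ are pyramids with apex $v$ over the cells in the facets $E'\not\ni v$. Each such facet lies on a hyperplane $a_ix=k$ with $a_iv=k\pm1$. So $\Lambda(E)=\Z(v,1)\oplus\Lambda(E')$, and the claim follows.

All vectors in $\Lambda(F)$ have an even last coordinate. Indeed, if $F$ has a vertex $u$, then $(2u,2)\in\Lambda(F)$. A vector with odd last coordinate would therefore yield one with last coordinate $1$, that is, an integer point of $\aff F$. By~\eqref{eq:split}, the sublattice of $\Lambda(X)$ with even last coordinate is the direct sum of $\Lambda(F)$ and the corresponding sublattice of $\Lambda(\sigma)$. Now, the lattice points $w_0,\dots,w_d$ span a full-dimensional unimodular simplex in $2X$ exactly when the vectors $(w_i,2)$ are a basis of that sublattice of $\Lambda(X)$. The same criterion holds for $2\sigma$ and for $2F$. We conclude:
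\begin{itemize}
\item[($*$)] The join of a unimodular triangulation of $2\sigma$ and one of $2F$ is a unimodular triangulation of $2X$.
\end{itemize}

It remains to choose these triangulations coherently. The members of $\D'$ with only integral vertices form a subcomplex, the odd faces form another, and the two are disjoint. They meet a cell $X$ in $\sigma$ and in $F$, respectively. We put weights on the lattice points of their second dilations as follows.
\begin{itemize}
\item A lattice point of $2\sigma$ is uniquely of the form $\sum_v\lambda_vv$ with $\sum_v\lambda_v=2$, where $v$ runs over the vertices of $\sigma$. It gets the weight $\sum_v\lambda_v^2$.
\item A lattice point $x$ of $2F$ gets the weight $\sum_i(a_ix)^2$.
\end{itemize}
Neither rule depends on the cell $X$. By Proposition~\ref{prop:tools}(\ref{it:dice}), these weights subdivide both $2\sigma$ and $2F$ into compressed polytopes. For $2\sigma$ this uses that $\sigma$ is unimodular, by~\eqref{eq:split}. For the lattice polytope $2F$ it uses Lemma~\ref{lem:odd}(2).

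Refine $2\D'$ by the weights and pull all vertices. This gives a regular triangulation of $2P$. On each $2\sigma$ and each $2F$ it is unimodular, by Proposition~\ref{prop:tools}(\ref{it:pull}). The polytope $2X$ is the join of $2\sigma$ and $2F$, and all vertices used in it lie in these two faces. Hence $2X$ is triangulated by the join of the two restrictions, which is unimodular by~($*$).
\end{proof}

\section{Dilations of polytopes with short circuits}\label{sec:main}

\subsection{Bounded dual treedepth}

We work from the leaves of the forest to its roots, as is done for the IDP in~\cite{Lig}. Each row is imposed by Proposition~\ref{prop:cut}, and sibling subtrees are combined by Proposition~\ref{prop:product}. The rows that have not yet been imposed must keep a bounded range, so we carry them along as an extra matrix $W$.

\begin{theorem}\label{thm:treedepth}
For all integers $d,r\ge0$ and $\Delta\ge1$ there are positive integers $c=c(d,r,\Delta)$ and $\rho=\rho(d,r,\Delta)$ with the following property. Let $A\in\Z^{m\times n}$ have dual treedepth at most $d$, let $W\in\Z^{r\times n}$, and let all entries of $A$ and $W$ have absolute value at most $\Delta$. For $b\in\Z^m$ and $l,u\in\Z^n$ put
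\[
P=\{x\in\R^n\ :\ Ax=b,\ l\le x\le u\}.
\]
Then $cP$ has a regular unimodular triangulation of $W$-range at most $\rho$.
\end{theorem}

\begin{proof}
We use induction on $d$, for all $r$ simultaneously. We may assume that $P$ is not empty.

If $d=0$, then $A$ has no rows and $P$ is a product of segments. Divide each of them into unit segments. This gives range at most $\Delta$ for the corresponding column of $W$. By Proposition~\ref{prop:product}, we can take $c=1$ and any $\rho\ge g(r,\Delta)$.

Let $d\ge1$. Put
\[
c'=c(d-1,r+1,\Delta),\qquad\rho'=\rho(d-1,r+1,\Delta),\qquad c''=\gamma(1,\rho',\{0\}),
\]
and $c=c'c''$.

Suppose first that the forest is a single tree, whose root is the equation $ax=\beta$. The other rows form a matrix of dual treedepth at most $d-1$. Let $P'$ be the polytope defined by them and by the bounds $l\le x\le u$. Apply the induction hypothesis to $P'$, with the row $a$ appended to $W$. We obtain a regular unimodular triangulation $\T$ of $c'P'$ whose $a$-range and $W$-range are both at most $\rho'$. Since
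\[
cP=c''\cdot\{x\in c'P':ax=c'\beta\},
\]
Proposition~\ref{prop:cut} provides a regular unimodular triangulation of $cP$. Each of its simplices lies in $c''\sigma$ for some $\sigma\in\T$. So its $W$-range is at most $c''\rho'$.

For a general forest, the support of each nonzero column of $A$ lies in exactly one tree. Thus $cP$ is a product, with one factor for each tree and one segment for each zero column. We have just triangulated the factors of the first kind, with the same $c$ for all of them. The segments are divided into unit segments. By Proposition~\ref{prop:product}, $cP$ has a regular unimodular triangulation of $W$-range at most $g(r,\max\{c''\rho',\Delta\})$.
\end{proof}

\begin{corollary}\label{cor:tables}
For all $p$ and $q$ there is a positive integer $c$ such that the following holds for every $N$. If all prescribed line sums are multiples of $c$, then the polytope of nonnegative real $p\times q\times N$ tables with these line sums has a regular unimodular triangulation. In particular, it has the integer Carath\'eodory property, and its toric ideal has a squarefree initial ideal.
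\end{corollary}

\begin{proof}
There are $pq$ equations for the lines in the third direction, and $p+q$ equations inside each of the $N$ layers. So the system is given by a $0/1$ matrix of dual treedepth at most $pq+p+q$. Divide the line sums by $c=c(pq+p+q,0,1)$ and apply Theorem~\ref{thm:treedepth} with $l=0$ and $u$ large.
\end{proof}

Both $p$ and $q$ have to be fixed here. By the universality theorem of De Loera and Onn~\cite{DLO}, vertices with arbitrary denominators already occur for $3\times q\times N$ tables with integral line sums, when $q$ and $N$ vary.

\subsection{From circuits to treedepth}

Bria\'nski, Kouteck\'y, Kr\'al', Pek\'arkov\'a and Schr\"oder~\cite{BKKPS} showed that a matrix with short circuits is row-equivalent to one with small entries and small dual treedepth. For completeness we derive the version that we need. It rests on the following theorem of Seymour (see~\cite{DOO}): if $C$ is a circuit of maximum size in a connected matroid $M$, then every circuit of $M/C$ has fewer than $|C|$ elements.

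\begin{lemma}[compare~\cite{BKKPS}]\label{lem:depth}
Let $k\ge1$. If all circuits of $A$ have $\ell_1$-norm at most $k$, then there is an integer matrix $A'$ with $\ker A'=\ker A$, with entries of absolute value at most $k\cdot k!$, and with dual treedepth at most $1+\binom k2$.
\end{lemma}

\begin{proof}
For a basis $B$ of a matroid and an element $e\notin B$, let $C(e,B)$ denote the fundamental circuit. We first show that a matroid $M$ whose circuits have at most $k$ elements has a basis $B$ with the following property. The elements of $B$ can be arranged in a rooted forest, with at most $1+\binom k2$ nodes on each root-to-leaf path, so that every nonempty set $C(e,B)\setminus\{e\}$ is contained in such a path.

We use induction on $k$ and treat the connected components of $M$ separately. A loop contributes no node and a coloop contributes an isolated node. This settles the case $k=1$. Now let $M$ be connected with at least two elements. Take a circuit $C$ of maximum size and an element $e_0\in C$. By Seymour's theorem, the induction hypothesis gives a basis $B'$ of $M/C$ and a forest on it. The set $B=(C\setminus\{e_0\})\cup B'$ is a basis of $M$. Arrange $C\setminus\{e_0\}$ in a path, root it at one end, and attach the roots of the forest on $B'$ to the other end. The depth is at most $(k-1)+1+\binom{k-1}2=1+\binom k2$. We have $C(e_0,B)=C$. For any other $e\notin B$, the set $C(e,B)\setminus C$ is the fundamental circuit of $e$ with respect to $B'$ in $M/C$. So $B$ has the required property.

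Apply this to the column matroid of $A$. Use row operations, and delete zero rows, to turn the columns in $B$ into an identity matrix. The rows are then indexed by $B$, and a column $e\notin B$ has support $C(e,B)\setminus\{e\}$. Up to sign, its nonzero entries are quotients of two entries of a circuit of $A$. Multiplying the matrix by $k!$ gives $A'$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k$ there is a positive integer $c(k)$ with the following property. Let $A\in\Z^{m\times n}$ be a matrix all of whose circuits have $\ell_1$-norm at most $k$. Let $l,u\in\Z^n$ and $b\in A\Z^n$, and put
\[
P=\{x\in\R^n \ :\ Ax=b,\ l\le x\le u\}.
\]
Then $c(k)P$ has a regular unimodular triangulation.

In particular, this holds for every lattice polytope of the form $\{x\ge0: Ax=b\}$.
\end{theorem}

\begin{proof}
Write $b=Az$ with $z\in\Z^n$, and take $A'$ from Lemma~\ref{lem:depth}. The system $Ax=b$ is equivalent to $A'x=A'z$, whose right-hand side is integral. By Theorem~\ref{thm:treedepth}, we can take
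\[
c(k)=c\Bigl(1+\tbinom k2,\ 0,\ k\cdot k!\Bigr).
\]
For the last statement, let $z$ be a vertex of the polytope, and take $l=0$ and $u$ sufficiently large.
\end{proof}

\end{document}
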